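\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\title{Analytic observables of elliptic-type random matrices\\ without Hermitization}
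\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Kr\"uger and Renfrew computed the normalized trace of $f(X)g(X^*)$ for analytic $f,g$ and a large random matrix $X$ with general elliptic correlations. We give a short, self-contained proof of their theorem, with the same error, the same probability and the same class of contours. It works directly with $(X-\zeta)^{-1}$ and rests on the Schur complement formula, the Perron--Frobenius theorem and Burkholder's inequality. Two of the original hypotheses are not needed. For contours that come very close to the origin, the original claim of uniformity in $f$ and $g$ has to be corrected, and we show by a counterexample that it is false as stated.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 60B20, 15B52.

\section{Introduction}

Linearized models of large neural networks lead to the equation $\partial_tu_t=-u_t+\alpha Xu_t$ with a random $N\times N$ matrix $X$. If $u_0$ is uniform on the unit sphere, the mean of $\|u_t\|^2$ is $\frac1N\Tr f(X)f(X^*)$ with $f(\zeta)=e^{t(\alpha\zeta-1)}$. Since $X$ is not normal, its eigenvalues do not determine this quantity. Mehlig and Chalker \cite{MC} evaluated it by diagrammatic methods, and \cite{MBO} examined how correlations between $x_{ij}$ and $x_{ji}$ affect the dynamics.

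Rigorous results are due to Erd\H{o}s, Kr\"uger and Renfrew, first for independent entries \cite{EKR0} and then for \emph{elliptic-type} matrices \cite{EKR}, where only the pairs $(x_{ij},x_{ji})$ are independent. The main theorem of the second paper, \cite[Theorem 2.10]{EKR}, says that
\begin{equation}\label{informal}
\frac1N\Tr f(X)g(X^*)=\frac1{4\pi^2}\oint_\gamma\oint_\gamma f(\zeta_1)g(\bar\zeta_2)K(\zeta_1,\zeta_2)\dd\zeta_1\dd\bar\zeta_2+O(N^{-1/2+\eps})
\end{equation}
with very high probability, for a deterministic kernel $K$. Its proof embeds $X$ in Hermitian block matrices of sizes $2N$ and $4N$. It then establishes stability and a spectral gap for the two matrix Dyson equations with the help of \cite{AEK}, invokes the local law for correlated matrices \cite{EKS}, and differentiates in an auxiliary parameter.

We know of no other proof in this generality. The closest work on the location of the spectrum also uses Hermitization: see O'Rourke and Renfrew \cite{OR} for the elliptic ensemble and Han \cite{Han} for doubly stochastic variance profiles. The characteristic polynomial method \cite{BCG,HL} avoids Hermitization. For independent entries it bounds the spectral radius with probability $1-o(1)$, but it does not give \eqref{informal}.

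Hermitization is attractive because $G=(X-\zeta)^{-1}$ obeys neither an a priori bound nor a Ward identity. Our observation is that the condition defining the admissible $\zeta$ supplies a substitute. If a small block of rows is removed at once, the law of large numbers turns this condition into a contraction for a weighted Hilbert--Schmidt norm of $G$ (Proposition~\ref{prop:hs}). After that, the equations for $G$ and for $K$ can be read off from the Schur complement formula. No result of random matrix theory is used as an input.

The other ingredients are known. Combining Schur's formula with large deviations and a continuity argument is the classical route to local laws, see \cite{BK}. Our interpolation follows the characteristics of the Dyson equation, as in \cite{vSW,RE}. Self-consistent equations for squared resolvent entries appear in \cite{EKYY}, and closing a subcritical inequality for them is in the spirit of \cite{AM}. The bounds \eqref{l2} and \eqref{holder} adapt arguments of \cite{EKR,QVE}, and the sorting device in \eqref{sorting} is familiar from \cite{CRT}.

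\medskip
\noindent{\it Notations.} Vectors are multiplied, divided and compared entrywise, and scalars are identified with constant vectors. We write $\avg u=\frac1N\sum_iu_i$ and $\tr=\frac1N\Tr$. The diagonal matrix with diagonal $u$ is $D_u$, the spectral radius of $B$ is $\mathfrak r(B)$, and $|B|=(|B_{ij}|)$. The Euclidean and operator norms are both written $\|\cdot\|$. Neither they nor the Hilbert--Schmidt norm $\hs\cdot$ are normalized. For $I\subset\{1,\dots,N\}$, the submatrices $B_{I\cdot}$, $B_{\cdot I}$ and $B_{II}$ consist of the rows, the columns, and the rows and columns indexed by $I$.

\section{Setup and main results}

\subsection{Elliptic-type matrices}

Let $X=(x_{ij})\in\C^{N\times N}$ be random, and define $S$ and $T$ by $s_{ij}=\E|x_{ij}|^2$ and $t_{ij}=\E x_{ij}x_{ji}$. We use the following assumptions. The constants in them are called \emph{model parameters}.
\begin{itemize}
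\item[(A)] ({\it Centering}) $\E x_{ij}=0$.
\item[(B)] ({\it Moments}) $\E|x_{ij}|^n\le\varphi_nN^{-n/2}$ for every $n\in\N$.
\item[(C)] ({\it Independence}) The pairs $(x_{ij},x_{ji})$, $i<j$, and the entries $x_{ii}$ are jointly independent.
\item[(P)] ({\it Primitivity}) $(S^L)_{ij}\ge c_0/N$ for all $i,j$, with some $L\ge1$ and $c_0>0$.
\item[(H)] ({\it H\"older regularity}) The indices split into intervals of length at least $c_1N$, and $\sum_k|t_{ik}-t_{jk}|^2\le C_1^2|i-j|/N^2$ whenever $i,j$ lie in the same interval.
\end{itemize}
These follow from the assumptions of \cite{EKR}, including the piecewise version of its H\"older condition. That paper also requires primitivity of $S^*S$ and $|t_{ij}|\le|\varrho|\sqrt{s_{ij}s_{ji}}$ with $|\varrho|<1$. We need only the Cauchy--Schwarz bound $|t_{ij}|\le\sqrt{s_{ij}s_{ji}}\le\varphi_2/N$.

The next definitions are those of \cite{EKR}. The set $\cR$ consists of all $\zeta\in\C$ for which the \emph{extraspectral Dyson equation} with its side condition,
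\begin{equation}\label{ede}
1+(\zeta+Tb)\,b=0,\qquad r:=\mathfrak r(D_{|b|^2}S)<1,
\end{equation}
has a solution $b\in\C^N$. We show in Section~\ref{sec:ede} that $b=b(\zeta)$ is unique and holomorphic, and that $\cR^c$ is compact and contains $0$. Write $r=r_\zeta$ and $\Delta_\zeta=\min\{r_\zeta^{-1}-1,1\}$, and put
\[
K(\zeta_1,\zeta_2)=\big\langle(D_\beta^{-1}-S)^{-1}1\big\rangle,\qquad \beta=b(\zeta_1)\overline{b(\zeta_2)}.
\]
Given $c_*,\eps>0$, let $\cR^\eps$ be the unbounded component of $\{\zeta\in\cR:\min\{|\zeta|,\Delta_\zeta\}\ge N^{-c_*\eps}\}$.

\subsection{Results}

Call a rectifiable closed curve $\gamma\subset\cR^\eps$ \emph{admissible} if it has winding number one about every point of $\cR^c$. Let $\gamma^\bullet$ be the union of $\gamma$ and all points about which it has nonzero winding number, and set
\[
\widehat\gamma=\begin{cases}\gamma^\bullet&\text{if $\|b\|_\infty\le N^{2c_*\eps}$ on $\gamma$,}\\
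\gamma^\bullet\cup\{|\zeta|\le(\log N)^{-1/5}\}&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Analytic observables]\label{thm:main}
Assume {\rm(A), (B), (C), (P), (H)}. There is $c_*>0$, depending only on $L$, such that for all $\eps\in(0,1)$ and $\nu\in\N$ the following holds with probability at least $1-C_{\eps,\nu}N^{-\nu}$. Let $\gamma$ be any admissible curve. Let $f$ and $g^*(\zeta):=\overline{g(\bar\zeta)}$ be any functions holomorphic near $\widehat\gamma$ and bounded by $1$ on $\widehat\gamma$. Then $\spec X\subset\widehat\gamma$ and
\begin{align}
\Big|\tr f(X)+\frac1{2\pi\ii}\oint_\gamma f(\zeta)\avg{b(\zeta)}\dd\zeta\Big|&\le N^{-1/2+\eps/2},\label{first}\\
\Big|\tr f(X)g(X^*)-\frac1{4\pi^2}\oint_\gamma\oint_\gamma f(\zeta_1)g(\bar\zeta_2)K(\zeta_1,\zeta_2)\dd\zeta_1\dd\bar\zeta_2\Big|&\le N^{-1/2+\eps/2}.\label{second}
\end{align}
The constant $C_{\eps,\nu}$ depends only on $\eps$, $\nu$ and the model parameters.
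\end{theorem}

\begin{remark}[Comparison with the original statement]
(a) Reversing the second contour turns $1/(4\pi^2)$ into the prefactor $(2\pi\ii)^{-2}$ of \cite{EKR}. The spare factor $N^{\eps/2}$ absorbs general bounds on $f$ and $g$. As in the proof in \cite{EKR}, which uses Cauchy's formula, the functions are understood to be analytic on and inside $\gamma$.

(b) If $\widehat\gamma=\gamma^\bullet$, the suprema of $|f|$ and $|g^*|$ are attained on $\gamma$, and we obtain \cite[Theorem 2.10]{EKR} unchanged. Since $0\notin\cR$, this covers every curve with $\dist(0,\gamma)>(\log N)^{-1/5}$, and so all the contours used in \cite{EKR} for the differential equation. For large $N$ it also covers every curve on which $\|b\|_\infty\le C/|\zeta|$.

(c) The last bound is asserted on all of $\cR$ in \cite[Lemma 4.8]{EKR}, which is why no disc appears there. It can fail as $\zeta\to0$, and Proposition~\ref{prop:counter} shows that \emph{the theorem is false without the disc}. This correction affects only how the constant depends on $f$ and $g$. Functions that do not depend on $N$ are holomorphic near $0\in\gamma^\bullet$, so they are automatically bounded on the disc for large $N$.
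\end{remark}

Theorem~\ref{thm:main} is derived at the end of Section~\ref{sec:products} from estimates on $G(\zeta)=(X-\zeta)^{-1}$. For $\kappa\ge2$ let
\[
\cD_\kappa=\{\zeta\in\cR:|\zeta|\ge1/\kappa,\ r_\zeta\le1-1/\kappa\},\qquad
\cG_\kappa=\{\zeta\in\cD_\kappa:\|b(\zeta)\|_\infty\le\kappa\}.
\]

\begin{theorem}[One and two resolvents]\label{thm:res}
Assume {\rm(A), (B), (C), (P)}. There is $c>0$, depending only on $L$, such that for $\delta\in(0,\frac1{10})$, $\kappa=N^{c\delta}$ and $\nu\in\N$ the following holds with probability at least $1-C_{\delta,\nu}N^{-\nu}$.
\begin{itemize}
\item[\rm(i)] For all $\zeta\in\cD_\kappa$ with $|\zeta|\le N$ and $\|b(\zeta)\|_\infty\le N^{1/2-4\delta}$, the resolvent exists and
\[
|(G-D_b)_{ij}|\le|b_ib_j|\,N^{-1/2+\delta}\qquad\text{for all }i,j.
\]
\item[\rm(ii)] For all $\zeta_1,\zeta_2\in\cG_\kappa$ of modulus at most $N$,
\[
|\tr G(\zeta_1)G(\zeta_2)^*-K(\zeta_1,\zeta_2)|\le N^{-1/2+\delta}.
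\]
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} uses part (i) only on $\cG_\kappa$. The larger range is needed only for the counterexample.

\subsection{Strategy of proof}

Let $G^i$ be the resolvent with row and column $i$ removed. Schur's formula gives $G_{i\cdot}\approx b_i(e_i^*-X_{i\cdot}G^i)$. This suggests that the squared row norms $y_i=\|G_{i\cdot}\|^2$ satisfy
\[
y\approx|b|^2(1+Sy),
\]
and the side condition in \eqref{ede} says exactly that this recursion is subcritical. The obstacle is that concentration of $\|X_{i\cdot}G^i\|^2$ requires control of $GG^*$, which would in turn require longer products.

However, an upper bound on a weighted sum of the $y_i$ is enough. If $m$ indices are removed together, the corresponding rows are conditionally independent, so their contributions concentrate with relative error of order $m^{-1/2}$ \emph{whatever the minor is}. For $m$ a large power of $\kappa$, this beats the gap $1-r\ge1/\kappa$. We obtain a bound on $\hs G$, which gives part (i). The same argument bounds $\hs{GG^*}$, which gives part (ii).

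\medskip
\noindent{\it Conventions.} We write $a\preceq a'$, or $a=O_\preceq(a')$, if $|a|\le\kappa^pa'$ with an exponent $p$ depending only on $L$. Here $\kappa$ is assumed larger than a constant determined by the model parameters. From Section~\ref{sec:res} on, $\kappa=N^{c\delta}$ and $N$ is large. Only finitely many exponents $p$ occur and none depends on $c$. We fix $c$ so that $\kappa^p\le N^{\delta/2}$ for all of them and for $p=1$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability at most $C_{\delta,\nu}N^{-\nu}$ for every $\nu$, where the constant depends otherwise only on the model parameters. Polynomially many such events may be intersected.

\section{The extraspectral Dyson equation}\label{sec:ede}

This section is deterministic. Until uniqueness is known, we call a solution of \eqref{ede} \emph{$\kappa$-regular} if $|\zeta|\ge1/\kappa$ and $r\le1-1/\kappa$.

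\begin{lemma}[Weights and stability]\label{lem:stab}
If $b$ solves \eqref{ede}, then $\zeta\ne0$ and
\begin{equation}\label{l2}
\avg{|b|^2}\le4|\zeta|^{-2},\qquad\|Tb\|_\infty\le2\varphi_2|\zeta|^{-1},\qquad\|1/b\|_\infty\le|\zeta|+2\varphi_2|\zeta|^{-1}.
\end{equation}
If $b$ is $\kappa$-regular, there are vectors $u,v$ with
\begin{equation}\label{perron}
S(|b|^2u)=ru,\qquad S^{\mathsf T}(|b|^2v)=rv,\qquad1\le u,v\preceq1.
\end{equation}
If $b,b'$ are $\kappa$-regular solutions at $\zeta,\zeta'$ and $M\in\{S,|T|\}$, then for $h\in\C^N$ and $d\ge0$,
\begin{equation}\label{stab}
|h|\le\big(1+\tfrac1{2\kappa}\big)M|bb'h|+d\quad\Longrightarrow\quad\|h\|_\infty\preceq d.
\end{equation}
\end{lemma}

\begin{proof}
No entry of $b$ vanishes, so $SD_{|b|^2}$ and $S^{\mathsf T}D_{|b|^2}$ are primitive with spectral radius $r$. Let $u,v$ be their Perron vectors, scaled to have minimum $1$. For a second solution $b'$ define $r',u',v'$ likewise. The Cauchy--Schwarz inequality gives
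\begin{equation}\label{cs}
M(|bb'|w)\le\sqrt{rr'}\,w,\qquad\text{where } w=\sqrt{uu'}\text{ if }M=S,\quad w=\sqrt{uv'}\text{ if }M=|T|.
\end{equation}
Taking $b'=b$, we see that the symmetric matrix $F=D_{|b|}|T|D_{|b|}$, which is similar to $|T|D_{|b|^2}$, has norm at most $r$. By \eqref{ede}, $|1+\zeta b|\le F1$, so $\avg{|1+\zeta b|^2}\le r^2<1$. This gives $\zeta\ne0$ and the first bound in \eqref{l2}. The other two follow from $|t_{ij}|\le\varphi_2/N$ and $1/b=-\zeta-Tb$.

By (B) and (P),
\[
ru\le\varphi_2\avg{|b|^2u},\qquad r^Lu=(SD_{|b|^2})^Lu\ge c_0\|1/b\|_\infty^{-2(L-1)}\avg{|b|^2u}.
\]
Hence $\max u\le(\varphi_2/c_0)(r\|1/b\|_\infty^2)^{L-1}$, and the same holds for $v$. Since $r\le\varphi_2\avg{|b|^2}$, the bounds \eqref{l2} give $r\|1/b\|_\infty^2\le4\varphi_2(1+2\varphi_2\kappa^2)^2$ in the $\kappa$-regular case. This proves \eqref{perron}.

Finally, \eqref{cs} and the hypothesis of \eqref{stab} imply $\|h/w\|_\infty\le(1-\frac1{2\kappa})\|h/w\|_\infty+d$. The conclusion follows because $1\le w\preceq1$.
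\end{proof}

\begin{lemma}[Dependence on $\zeta$]\label{lem:reg}\leavevmode
\begin{itemize}
\item[\rm(a)] The solution of \eqref{ede} is unique, $\cR$ is open and $b$ is holomorphic. There is a constant $C_0$ such that $\zeta\in\cG_2$ and $\|b\|_\infty\le2/|\zeta|$ whenever $|\zeta|\ge C_0$.
\item[\rm(b)] The function $1/b$ has Lipschitz constant $\preceq1$ on $\cD_\kappa$. For some $p=p(L)$, the $\kappa^{-p}$-neighborhood of $\cG_{\kappa/2}$ lies in $\cG_\kappa$.
\item[\rm(c)] The kernel $K$ is well defined on $\cR^2$ and holomorphic in $(\zeta_1,\bar\zeta_2)$. It has Lipschitz constant $\preceq1$ on $\cG_\kappa^2$.
\item[\rm(d)] If {\rm(H)} holds, then on $\cR$
\begin{equation}\label{holder}
\|b\|_\infty\le4c_1^{-1/2}|\zeta|^{-1}\exp(16C_1^2|\zeta|^{-4}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Every solution is $\kappa$-regular for large $\kappa$. For solutions $b,b'$ at $\zeta,\zeta'$, the vector $h=1/b-1/b'$ satisfies $h=T(bb'h)+\zeta'-\zeta$. So \eqref{stab} gives uniqueness and the Lipschitz bound in (b). It also shows that $1-TD_{b^2}$ is injective. This matrix is the derivative of $a\mapsto a+\zeta+T(1/a)$ at $a=1/b$, so the implicit function theorem gives openness and holomorphy. In terms of $q=-\zeta b$, the equation reads $q=1+\zeta^{-2}qTq$. For large $|\zeta|$ the right side is a contraction of $\{\|q-1\|_\infty\le1\}$, and its fixed point has $r\le4\varphi_2|\zeta|^{-2}\le\frac12$. This proves (a).

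The set $\cG_\kappa$ is closed, since a bounded sequence of $\kappa$-regular solutions has a subsequence converging to one. Let $\zeta_0\in\cG_{\kappa/2}$ and $\zeta\in\cG_\kappa$ with $|\zeta-\zeta_0|<\kappa^{-p}$. For large $p$ the Lipschitz bound gives $|b(\zeta)|\le(1+\frac1{3\kappa})|b(\zeta_0)|$. The three inequalities defining $\cG_\kappa$ are then strict at $\zeta$. So $\cG_\kappa$ meets the disc $\{|\zeta-\zeta_0|<\kappa^{-p}\}$ in a nonempty, relatively open and closed set. This proves (b).

By \eqref{stab}, $1-SD_\beta$ is invertible, and on $\cD_\kappa^2$ its inverse has norm $\preceq1$ on $\ell^\infty$. Part (c) follows from $K=\avg{\beta(1-SD_\beta)^{-1}1}$, part (b) and the resolvent identity.

For (d), choose $i$ with $|b_i|=\mu:=\|b\|_\infty$. For $j$ in the same interval, (H) and \eqref{l2} give $|1/b_j-1/b_i|^2\le4C_1^2|\zeta|^{-2}|i-j|/N$. Summing $|b_j|^2$ over the longer side of the interval yields
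\[
\frac4{|\zeta|^2}\ge\avg{|b|^2}\ge\int_0^{c_1/2}\frac{\mathrm dx}{2\mu^{-2}+8C_1^2|\zeta|^{-2}x}=\frac{|\zeta|^2}{8C_1^2}\log\Big(1+\frac{2c_1C_1^2\mu^2}{|\zeta|^2}\Big).
\]
Solving for $\mu$ and using $e^x-1\le xe^x$ gives \eqref{holder}.
\end{proof}

\section{The resolvent away from the pseudospectrum}\label{sec:res}

Fix $\zeta$ as in Theorem~\ref{thm:res}(i), and write $b=b(\zeta)$ and $\mu=\|b\|_\infty\le N^{1/2-4\delta}$. We interpolate between $H_0=D_{1/b}$ and $H_1=X-\zeta$ by
\[
H_\theta=\theta X+D_{1/b+\theta^2Tb},\qquad\theta\in[0,1].
\]
In this section $G=H_\theta^{-1}$. Define $E$, $\Lambda=\Lambda_\theta$ and $\lambda$ by
\[
G=D_b+D_bED_b,\qquad\Lambda=\max_{i,j}|E_{ij}|,\qquad\lambda=1+\sqrt N\Lambda,
\]
with $\Lambda=\infty$ if $H_\theta$ is singular. Thus $\Lambda_0=0$. On the event $\Omega_\theta=\{\Lambda\le N^{-1/2+\delta}\}$ we have
\begin{equation}\label{small}
\mu\Lambda\le N^{-3\delta},\qquad\mu\lambda^2\le4N^{1/2-2\delta}.
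\end{equation}

\subsection{Minors and large deviations}

For an index set $I$, delete the rows and columns $I$ from $H_\theta$, invert, and pad with zeros to obtain the $N\times N$ matrix $G^I$. Put $G^I=0$ if the minor is singular. Then $G^I$ depends only on the $x_{kl}$ with $k,l\notin I$. Let $J$ consist of the columns $I$ of the identity matrix. If $G$ exists and $G_{II}$ is invertible, then so is the minor. With $U=U^I:=G_{\cdot I}(G_{II})^{-1}$, the Schur complement formulas read
\begin{gather}
G^I=G-UG_{I\cdot}=(1-UJ^*)G,\label{s1}\\
G_{I\cdot}=G_{II}(J^*-\theta X_{I\cdot}G^I),\qquad U=J-\theta G^IX_{\cdot I},\label{s2}\\
(G_{II})^{-1}=(H_\theta)_{II}-\theta^2X_{I\cdot}G^IX_{\cdot I}.\label{s3}
\end{gather}
They apply on $\Omega_\theta$ whenever $|I|\preceq1$. Indeed, $G=(1+D_bE)D_b$ and $\|(D_bE)_{II}\|\le|I|\mu\Lambda\le\frac12$. Moreover $U=(1+D_bE)_{\cdot I}\big((1+D_bE)_{II}\big)^{-1}$ and $\avg{|b|^2}\preceq1$, so on $\Omega_\theta$
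\begin{equation}\label{apriori}
1\le\|U\|\preceq\lambda,\qquad\hs{G_{I\cdot}}\preceq\mu\lambda.
\end{equation}

\begin{lemma}[Large deviations]\label{lem:ld}
Let $B$ be a matrix with $N$ rows that depends only on the $x_{kl}$ with $k,l\notin I$, and assume $B_{I\cdot}=0$. For deterministic $a_i\ge0$, w.v.h.p.,
\begin{gather}
\sum_{i\in I}a_i\|X_{i\cdot}B\|^2\le\sum_{i\in I}\sum_ka_is_{ik}\|B_{k\cdot}\|^2+\frac\kappa N\Big(\sum_{i\in I}a_i^2\Big)^{1/2}\hs B^2,\label{ld1}\\
\|X_{i\cdot}B\|+\|B^{\mathsf T}X_{\cdot i}\|\preceq N^{-1/2}\hs B\qquad(i\in I).\label{ld2}
\end{gather}
If in addition $B$ is square and $B_{\cdot I}=0$, then for $i\in I$, w.v.h.p.,
\begin{equation}\label{ld3}
\Big|X_{i\cdot}BX_{\cdot i}-\sum_kt_{ik}B_{kk}\Big|+\Big|X_{i\cdot}B(X_{i\cdot})^*-\sum_ks_{ik}B_{kk}\Big|\le\frac\kappa N\hs B.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the $x_{kl}$ with $k,l\notin I$. For martingale differences $d_k$ and $n\ge2$, the inequalities of Burkholder \cite{Bu} and Minkowski give
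\begin{equation}\label{burk}
\Big\|\sum_kd_k\Big\|_{L^n}^2\le C(n)\sum_k\|d_k\|_{L^n}^2.
\end{equation}
Let $(y_k,z_k)$, $k\notin I$, denote the independent pairs $(x_{ik},x_{ki})$, or the pairs $(x_{ik},\bar x_{ik})$. Split the centered form $\sum_{k,l}B_{kl}(y_kz_l-\E y_kz_l)$ into the parts $k=l$, $k>l$ and $k<l$. Apply \eqref{burk} to the first part. For the second, apply it to $d_k=y_k\sum_{l<k}B_{kl}z_l$ and then to the inner sum. The third is symmetric. So the centered form has $L^n$ norm at most $C'(n)\hs B/N$, and Markov's inequality gives \eqref{ld3}.

The same bound for $BB^*$ shows that $\|X_{i\cdot}B\|^2-\sum_ks_{ik}\|B_{k\cdot}\|^2$ is centered with $L^n$ norm at most $C'(n)\hs B^2/N$. These variables are independent for $i\in I$, because they involve only the $x_{ik}$ with $k\notin I$. One more use of \eqref{burk} and Markov's inequality gives \eqref{ld1}. Finally, \eqref{ld2} is \eqref{ld1} with a single nonzero $a_i$, applied to $X$ and to $X^{\mathsf T}$.
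\end{proof}

\subsection{The entrywise law}

The following proposition takes the place of the Ward identity. We first use it, and prove it in Section~\ref{sec:hs}.

\begin{proposition}\label{prop:hs}
For each $\theta\in[0,1]$, w.v.h.p.\ the event $\Omega_\theta$ implies
\[
\hs G\preceq\sqrt N,\qquad\hs{GG^*}\preceq\mu^2\lambda^3\sqrt N.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:res}(i)]
We claim that for each $\theta$, w.v.h.p.,
\begin{equation}\label{improve}
\Lambda_\theta\le N^{-1/2+\delta}\quad\Longrightarrow\quad\Lambda_\theta\preceq N^{-1/2}.
\end{equation}
Work on $\Omega_\theta$ and take $I=\{i\}$. By \eqref{s1}, \eqref{apriori} and \eqref{small}, the rank one matrix $G-G^i$ has norm $\preceq\mu\lambda^2\preceq\sqrt N$. With Proposition~\ref{prop:hs} this gives
\[
\hs{G^i}\preceq\sqrt N,\qquad\sum_k|G_{kk}-G^i_{kk}|\preceq\sqrt N.
\]
Let $\mathfrak g=(G_{ii})_i$ and $h=1/\mathfrak g-1/b$. Since $|x_{ii}|\preceq N^{-1/2}$ w.v.h.p., \eqref{s3} and \eqref{ld3} yield
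\[
h=\theta^2T(b-\mathfrak g)+O_\preceq(N^{-1/2})=\theta^2T(b\,\mathfrak gh)+O_\preceq(N^{-1/2}).
\]
As $|\mathfrak g|\le(1+N^{-3\delta})|b|$, the stability bound \eqref{stab} gives $\|h\|_\infty\preceq N^{-1/2}$. Hence $|E_{ii}|=|h_i\mathfrak g_i/b_i|\preceq N^{-1/2}$.

Next, \eqref{s2} and \eqref{ld2} give $\|U^j\|\preceq1$ for every $j$. For $i\ne j$, the vector $G^i_{\cdot j}=U^jG_{jj}-U^iG_{ij}$ therefore has norm $\preceq|b_j|$. Using \eqref{s2} and \eqref{ld2} again,
\[
|G_{ij}|=\theta|G_{ii}|\,|X_{i\cdot}G^i_{\cdot j}|\preceq|b_ib_j|N^{-1/2}.
\]
This proves \eqref{improve}.

W.v.h.p.\ $\|X\|\le N$ and \eqref{improve} holds for all $\theta\in N^{-10}\mathbb Z\cap[0,1]$. Then $\|\partial_\theta H_\theta\|\le2N$ and $\|1/b\|_\infty\le2N$ by \eqref{l2}. On $\Omega_\theta$ we also have $\|G\|\le\mu+N\avg{|b|^2}\Lambda\le N$. By the Neumann series, $H_\theta$ remains invertible at the next grid point, and $\Lambda$ changes by $O(N^{-5})$. Induction from $\Lambda_0=0$ shows that w.v.h.p.
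\begin{equation}\label{entry}
\Lambda_1\preceq N^{-1/2}.
\end{equation}
Finally, take a union bound over an $N^{-10}$-net, of polynomial size, inside the set of allowed $\zeta$. The same Neumann series and the Lipschitz bound on $1/b$ extend \eqref{entry} to the whole set.
\end{proof}

\subsection{Hilbert--Schmidt bounds}\label{sec:hs}

\begin{proof}[Proof of Proposition~\ref{prop:hs}]
\emph{Step 1: Blocks.} Take $v$ from \eqref{perron}, and put $a=v|b|^2$ and $m=\lceil16\kappa^4\avg a^2\rceil\preceq1$. List the indices in decreasing order of $a_i$ and cut the list into consecutive blocks $I$ of size $m$, the last possibly shorter. In every block but the first, $a_i$ is at most the mean of $a$ over the previous block. Since $\max a\preceq\mu^2\le N^{1-8\delta}$, we get
\begin{equation}\label{sorting}
\frac\kappa N\sum_I\Big(\sum_{i\in I}a_i^2\Big)^{1/2}\le\frac{\kappa\sqrt m\,\max a}N+\frac{\kappa\avg a}{\sqrt m}\le\frac1{2\kappa}.
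\end{equation}
Define $\omega_{Ik}=\sum_{i\in I}a_is_{ik}+\frac\kappa N(\sum_{i\in I}a_i^2)^{1/2}$. From $S^{\mathsf T}a=rv$ and $v\ge1$ we obtain
\begin{equation}\label{omega}
\sum_I\omega_{Ik}\le\Big(1-\frac1{2\kappa}\Big)v_k,\qquad\omega_{Ik}\preceq\frac{\mu^2}N.
\end{equation}

\emph{Step 2: Removing a block.} Work on $\Omega_\theta$. We treat the two cases
\[
(Y,Y^I,Z_I)=(G,\ G^I,\ G_{II}J^*)\qquad\text{and}\qquad(Y,Y^I,Z_I)=(GG^*,\ G^I(G^I)^*,\ Y_{II}U^*)
\]
together. In both,
\begin{equation}\label{rows}
Y_{I\cdot}=-\theta G_{II}X_{I\cdot}Y^I+Z_I,\qquad\hs{Y-Y^I}\le3\|U\|^2\hs{Y_{I\cdot}}.
\end{equation}
In the first case this is immediate from \eqref{s1} and \eqref{s2}. In the second, insert $G^*=(G^I)^*+(G_{I\cdot})^*U^*$ into $Y_{I\cdot}=G_{I\cdot}G^*$, and use \eqref{s2} together with $G^IJ=0$. This gives the identity. The inequality follows by expanding $Y^I=(1-UJ^*)Y(1-JU^*)$, since $Y$ is Hermitian.

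Let $z=(\sum_I\hs{Z_I}^2)^{1/2}$. In the first case $z^2\le4N\avg{|b|^2}\preceq N$. In the second, $\hs{Z_I}\le\hs{G_{I\cdot}}^2\|U\|$, so $z\preceq\mu^2\lambda^3\sqrt N$ by \eqref{apriori}. It therefore suffices to prove $\hs Y\preceq z$.

\emph{Step 3: Contraction.} Let $W=\hs{D_v^{1/2}Y}\ge\hs Y$. We have $G_{II}=(1+D_bE)_{II}(D_b)_{II}$. By \eqref{perron} and \eqref{small}, the first factor has norm at most $1+N^{-\delta}$ even after conjugation by $(D_v^{1/2})_{II}$. So the identity in \eqref{rows}, followed by \eqref{ld1} with $B=Y^I$ in each block, gives w.v.h.p.
\begin{align*}
W&\le(1+N^{-\delta})\Big(\sum_I\sum_{i\in I}a_i\|X_{i\cdot}Y^I\|^2\Big)^{1/2}+O_\preceq(z)\\
&\le(1+N^{-\delta})\Big(\sum_{I,k}\omega_{Ik}\|Y^I_{k\cdot}\|^2\Big)^{1/2}+O_\preceq(z).
\end{align*}
By \eqref{rows} and \eqref{apriori}, $\sum_I\hs{Y-Y^I}^2\preceq\lambda^4\hs Y^2\le\lambda^4W^2$. The triangle inequality and \eqref{omega} now let us replace $Y^I$ by $Y$:
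\[
\Big(\sum_{I,k}\omega_{Ik}\|Y^I_{k\cdot}\|^2\Big)^{1/2}\le\Big(1-\frac1{2\kappa}\Big)^{1/2}W+O_\preceq\Big(\frac{\mu\lambda^2}{\sqrt N}\Big)W\le\Big(1-\frac1{4\kappa}+N^{-\delta}\Big)W.
\]
The last step uses \eqref{small}. Thus $W\le(1-\frac1{8\kappa})W+O_\preceq(z)$. As $W$ is finite on $\Omega_\theta$, we conclude that $W\preceq z$.
\end{proof}

\section{Resolvent products and analytic observables}\label{sec:products}

\begin{proof}[Proof of Theorem~\ref{thm:res}(ii)]
Fix $\zeta_1,\zeta_2$, take $\theta=1$, and mark the corresponding matrices by subscripts $1,2$. At both points $\mu\le\kappa$, and w.v.h.p.\ $\lambda\preceq1$ by \eqref{entry}. Put $Y=G_1G_2^*$, $Y^i=G_1^i(G_2^i)^*$ and $y=(Y_{ii})_i$. By \eqref{apriori} and Proposition~\ref{prop:hs},
\[
\|y\|_\infty\preceq1,\qquad\hs Y^2=\Tr(G_1^*G_1G_2^*G_2)\le\hs{G_1G_1^*}\hs{G_2G_2^*}\preceq N.
\]
By \eqref{s1}, $Y^i=(1-U_1^ie_i^*)Y(1-U_2^ie_i^*)^*$. So $\hs{Y^i}\preceq\sqrt N$, and $Y-Y^i$ has rank at most two. Hence $\sum_k|Y_{kk}-Y^i_{kk}|\preceq\sqrt N$. Now \eqref{s2}, \eqref{ld3} and \eqref{entry} give
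\[
y_i=(G_1)_{ii}\overline{(G_2)_{ii}}\,\big(1+X_{i\cdot}Y^i(X_{i\cdot})^*\big)=\beta_i\big(1+(Sy)_i+O_\preceq(N^{-1/2})\big).
\]
The vector $\tilde y=(D_\beta^{-1}-S)^{-1}1$ solves this equation without the error term. Therefore $h=(y-\tilde y)/\beta$ satisfies $h=S(\beta h)+O_\preceq(N^{-1/2})$, and \eqref{stab} gives
\[
|\tr Y-K(\zeta_1,\zeta_2)|=|\avg{\beta h}|\preceq N^{-1/2}.
\]
A union bound over an $N^{-10}$-net of pairs makes this uniform, because $\|G(\zeta)\|\le N$ by part (i) and $K$ is Lipschitz by Lemma~\ref{lem:reg}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\eps/10$ and $c_*=c/30$, so that $\kappa=N^{3c_*\eps}$. Then $\cR^\eps\subset\cD_{\kappa/2}$ and $N^{2c_*\eps}\le\kappa/2$ for large $N$. We work on the event of Theorem~\ref{thm:res} intersected with $\{\|X\|\le N\}$. The rest is deterministic. We locate the spectrum and replace $\gamma$ by a contour of controlled length.

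Let $O=\C\setminus\gamma^\bullet$. This open set has its boundary in $\gamma$ and its closure in $\cR$. The functions $|\zeta|^{-2}$, $|b_i|^2$ and $\Tr(SD_{|b|^2})^n$ are sums of squared moduli of holomorphic functions on $\cR$, and they vanish at infinity. By the maximum principle, on $O$ they are bounded by their maxima on $\gamma$. In particular,
\[
r_\zeta=\lim_{n\to\infty}\big(\Tr(SD_{|b(\zeta)|^2})^n\big)^{1/n}\le\lim_{n\to\infty}N^{1/n}\max_\gamma r=\max_\gamma r\qquad(\zeta\in O).
\]
Thus $O\subset\cD_{\kappa/2}$. It follows that $\C\setminus\widehat\gamma\subset\cG_{\kappa/2}$. In the first case of the definition of $\widehat\gamma$, this is the maximum principle for $|b_i|^2$. In the second, \eqref{holder} gives $\|b\|_\infty\le N^{o(1)}$ for $|\zeta|\ge(\log N)^{-1/5}$.

With $p$ and $C_0$ from Lemma~\ref{lem:reg}, tile the plane by closed squares of side $\kappa^{-p}/2$. Let $Q$ be the union of the squares contained in $\widehat\gamma\cap\{|\zeta|\le C_0\}$. Every other square meets $\cG_{\kappa/2}$ and hence lies in $\cG_\kappa$. So the positively oriented boundary $\Gamma=\partial Q$ lies in $\cG_\kappa\cap\widehat\gamma$ and has length $\preceq1$. The interior of $Q$ contains $\cR^c$, and by Theorem~\ref{thm:res}(i) it contains $\spec X$. Since $g(X^*)=g^*(X)^*$, Cauchy's formula gives
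\[
f(X)=-\frac1{2\pi\ii}\oint_\Gamma f(\zeta)G(\zeta)\dd\zeta,\qquad g(X^*)=\frac1{2\pi\ii}\oint_\Gamma g(\bar\zeta)G(\zeta)^*\dd\bar\zeta.
\]
By Theorem~\ref{thm:res} and \eqref{l2}, the left sides of \eqref{first} and \eqref{second}, with $\Gamma$ in place of $\gamma$, are $\preceq N^{-1/2+\delta}$. They are therefore at most $N^{-1/2+\eps/2}$. Finally, the cycle $\gamma-\Gamma$ has winding number zero about every point of $\cR^c$ and every point outside $\widehat\gamma$. By Cauchy's theorem, the deterministic integrals along $\gamma$ and $\Gamma$ agree.
\end{proof}

\appendix
\section{A counterexample near the origin}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows that the disc in $\widehat\gamma$ cannot be omitted. The mechanism is an eigenvalue governed by a single index at a thin tip of the spectrum. A similar effect is known for deformed Wigner matrices \cite{LS}.

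\begin{proposition}\label{prop:counter}
There is a sequence of ensembles satisfying all assumptions of \cite[Theorem 2.10]{EKR}, with model parameters independent of $N$, that has the following property. For any $c_*,\eps>0$ and all large $N$ in the sequence, there are an admissible Jordan curve $\gamma$ and a polynomial $f$ with $|f|\le1$ on $\gamma$ such that the left side of \eqref{first} exceeds $N$ with probability at least $1/(2N^2)$.
\end{proposition}

\begin{proof}
\emph{The ensemble.} Let $\ell$ be a small rational constant, and let $N$ be large with $\ell N\in\N$. Put $w_0=(\log N)^{-2}$, $A=\{i:i<\ell N\}$ and $\avg u_A=\frac1N\sum_{i\in A}u_i$. For $0\le x\le\ell$ let
\[
\rho(x)=\sqrt{x(1-x/\ell)},\qquad\sigma(x)=w_0(1-x/\ell)+\ii\rho(x).
\]
Let $\sigma=0$ on $[\ell,1]$ and $\phi(x)=(x-\frac12)_+$. Write $\sigma_i=\sigma(i/N)$, and so on. Define
\[
Nt_{ij}=\sigma_i\phi_j+\phi_i\sigma_j,\qquad Ns_{ij}=Ns_{ji}=\begin{cases}1&i,j\in A,\\|\sigma_i|&i\in A,\ j\notin A,\\0&i,j\notin A,\end{cases}
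\]
except that $Ns_{11}\in[0,1]$ is left free. The profile of $T$ is uniformly $\frac12$-H\"older, $|t_{ij}|\le\frac12s_{ij}$, and $N(S^2)_{ij}$ is bounded below by a positive constant. So the assumptions of \cite{EKR} on $S$ and $T$ hold. Let $X^0$ be a complex Gaussian matrix satisfying (A)--(C) with these covariances and with $x_{11}=0$.

\emph{The solution.} Let $y$ range over the closed sector $\Sigma=\{|\arg y|\le\pi/4\}\cup\{0\}$ and set $w=w_0-\ii y$. Then $w_0/2\le|w|\le w_0+|y|$, and $|\sigma_i-w|\ge\rho_i+|y|/2$ for $i\in A$. Since $\rho^{-2}=x^{-1}+(\ell-x)^{-1}$, we have $\avg{\rho^{-2}}_A\le2+2\log N$ and $\avg{\rho^{-1}}_A\le4\sqrt\ell$. It follows that
\begin{equation}\label{sums}
\Big\langle\frac{|w|}{|\sigma-w|^2}\Big\rangle_A\le\Big\langle\frac{w_0}{\rho^2}+\frac1{2\rho}\Big\rangle_A\le3\sqrt\ell,\qquad\Big\langle\frac{|\sigma|^2}{|\sigma-w|^2}\Big\rangle_A\le\Big\langle\Big(3+\frac{w_0}\rho\Big)^2\Big\rangle_A\le19\ell.
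\end{equation}
In particular $\alpha:=\avg{\sigma/(\sigma-w)}_A=O(\ell)$. As $\avg\phi\to\frac18$, Rouch\'e's theorem shows that the equation $\avg{\chi\phi/(1+\chi\alpha\phi)}=1$ has exactly one root with $|\chi-8|<1$. This root is $8+O(\ell)$ and depends holomorphically on $y$. Using the principal square root, define
\[
\zeta=\zeta(y)=\sqrt{w/\chi},\qquad b_i=\frac w{\zeta(\sigma_i-w)}\quad(i\in A),\qquad b_k=-\frac1{\zeta(1+\chi\alpha\phi_k)}\quad(k\notin A).
\]
Then $\avg{\phi b}=-\zeta/w$ and $\avg{\sigma b}=\chi\alpha\zeta$, which verifies the equation in \eqref{ede}. By \eqref{sums},
\[
r^2\le\hs{D_{|b|}SD_{|b|}}^2\le\avg{|b|^2}_A^2+2\avg{|\sigma b|^2}_A\max_{k\notin A}|b_k|^2=O(\ell).
\]
So for small $\ell$ the connected unbounded set $\zeta(\Sigma)$ lies in the unbounded component $O$ of the open set $\{\zeta\in\cR:|\zeta|>N^{-c_*\eps},\ r_\zeta<\frac12\}$, and $O\subset\cR^\eps$. At $y=0$ we have $|\zeta|\asymp1/\log N$ but $|b_1|\asymp\sqrt N/\log N$. This already contradicts the bound $|b|\le C/|\zeta|$ of \cite[Lemma 4.8]{EKR}.

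\emph{An eigenvalue in $O$.} Fix $\delta\in(0,\frac1{10})$, and let $\eta=N^{-1/2+5\delta}$ and $B=\{|y-\eta|\le\eta/2\}\subset\Sigma$. Theorem~\ref{thm:res}(i) applies to $X^0$ on $\zeta(B)$. So with probability at least $\frac12$, the resolvent $G^0$ of $X^0$ exists there and
\[
\frac1{G^0_{11}}=\frac{1+o(1)}{b_1}=\frac{\ii y}{\sqrt{8w_0}}\,(1+O(\ell))\qquad(y\in B).
\]
Put $\xi=-\ii\eta/\sqrt{8w_0}$. By Rouch\'e's theorem, $1/G^0_{11}+\xi$ has a zero in $B$. Hence $X^0+\xi e_1e_1^*$ has an eigenvalue in $\zeta(B)$. This holds for every fixed $\delta$ and large $N$, so it also holds along some sequence $\delta=\delta_N\to0$. For this sequence $|\xi|=N^{-1/2+o(1)}$.

Let $x_{11}$ be independent of $X^0$, equal to each of $\pm\xi,\pm\ii\xi$ with probability $1/N$, and zero otherwise. It satisfies (A) and (B) with constants independent of $N$, and it has $t_{11}=0$ and $Ns_{11}\le1$. The matrix $X=X^0+x_{11}e_1e_1^*$ has an eigenvalue in $\zeta(B)$ with probability at least $1/(2N)$.

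\emph{The curve and the polynomial.} The map $y\mapsto\zeta$ is injective, because $w=-\zeta/\avg{\phi b(\zeta)}$ and $b(\zeta)$ is unique. Thus $\zeta(\Sigma)\cup\{\infty\}$ is a closed Jordan domain on the sphere. Its complement is simply connected and contains the compact set $\C\setminus O$. We may therefore choose in this complement a smooth, positively oriented Jordan curve $\gamma$ enclosing $\C\setminus O$. This curve is admissible, and $\zeta(B)$ lies outside it.

By Runge's theorem, for every $M$ there is a polynomial $P$ with $|P|\le1$ on $\gamma^\bullet$ and $|P|\ge M$ on $\zeta(B)$. Suppose the left side of \eqref{first} is at most $N$ for each of $f=P,P^2,\dots,P^N$. Then the traces $\Tr P(X)^n$, $n\le N$, obey a deterministic bound that does not depend on $M$. By Newton's identities, so do the eigenvalues of $P(X)$. For large $M$ this excludes an eigenvalue of $X$ in $\zeta(B)$. By the union bound, one of these $N$ polynomials has the required property.
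\end{proof}

\end{document}
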